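\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\s}{\sigma}
\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\sm}{\setminus}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Wr}{W_{\mathrm{red}}}
\newcommand{\Wf}{W_{\mathrm{fan}}}
\newcommand{\qf}[1]{\langle #1\rangle}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
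\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tot}{Tot}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Fans and signatures on algebras with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine to what extent the Becker-Br\"ocker representation theorem holds
for hermitian forms over finite-dimensional simple algebras with involution. A
continuous function that is a signature on every finite fan becomes a total
signature after multiplication by the $2$-part of the Schur index (half of it in
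the nonsplit symplectic case). This factor is optimal for every power of $2$ and
every type of involution, even for functions that are signatures on every finite
set of orderings.
\end{abstract}

\maketitle

\section{Introduction}

The representation theorem of Becker and Br\"ocker \cite{BB} is the centrepiece
of the reduced theory of quadratic forms. It says that a continuous
integer-valued function on the space of orderings of a field is the total
signature of a quadratic form as soon as it is one on each finite fan. Since fans
come from valuations, the Witt ring modulo torsion is thereby described by
valuation theory, see \cite{Lam, Marshall}.

Much of the theory leading up to this result is now available for hermitian
forms over a finite-dimensional simple algebra with involution $(A,\s)$. Lewis and
Unger \cite{LU} proved Pfister's local-global principle, which identifies the
forms of signature zero. Astier and Unger constructed the total signature
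\cite{AU-Kneb, AU-prime}, and in \cite{AU-gauges} they supplied the valuation
theory, by relating positive cones to the gauges of Tignol and Wadsworth and
proving theorems of Baer-Krull type. The closest earlier work on the image of
the total signature is \cite{AU-stab}. There the cokernel is shown to be
$2$-primary torsion, with an exponent bounded in terms of the stability index of
the base field and of a constant depending on $(A,\s)$.

In this paper we settle how much of the Becker-Br\"ocker theorem survives. Let
$2^r$ be the $2$-part of the index of $A$, or of half the index if $\s$ is
symplectic and $A$ is not split. We show that if a continuous function $f$ is a
signature on every finite fan, then $2^rf$ is a total signature
(Theorem~\ref{rep}). We then show that the factor $2^r$ cannot be lowered, for
any $r$ and any type of involution, even if $f$ is a signature on \emph{every}
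finite set of orderings (Corollary~\ref{optimal}). Thus no criterion that tests
finitely many orderings at a time can describe the signatures of hermitian forms,
not even up to a factor independent of the algebra. The failure already occurs
for the quaternion algebra $(1+s^2,1+t^2)$ over $\Q(\sqrt2)(s,t)$. Along the way
we remove the dependence on $(A,\s)$ from the bound in \cite{AU-stab}
(Proposition~\ref{stab}).

The first theorem is proved by transfer arguments (Section~\ref{sec:rep}). Its
optimality lies deeper, and comes from an obstruction in the mod~$2$ cohomology of
real varieties (Section~\ref{sec:opt}). Topological lower bounds in quadratic form
theory go back to Dai, Lam and Peng \cite{DLP}, and existential statements about
orderings with a fixed number of unknowns are known not to be decided by finite
subspaces \cite{GM}. The difficulty here is that forms of all ranks must be
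excluded over one and the same field. We overcome it by a cup-length estimate for
sums of signatures that does not depend on the number of summands
(Section~\ref{sec:top}).

\section{Notation}

All fields over which we consider forms have characteristic $0$. We write $X_F$
for the space of orderings of $F$, $F_P$ for a real closure at $P\in X_F$, and
$H(a_1,\ldots,a_m)$ for the Harrison set of orderings at which
$a_1,\ldots,a_m\in F^\x$ are positive. An element of $F_P$ that is bounded by an
integer determines a real number, its \emph{standard part}.

An \emph{$F$-algebra with involution} is a finite-dimensional simple $F$-algebra
$A$ with an involution $\s$ such that $F=Z(A)\cap\Sym(A,\s)$, cf.\ \cite{BOI}. Forms
are nonsingular, $W(A,\s)$ is the Witt group of hermitian forms, and
$\qf{a_1,\ldots,a_p}_\s$ is a diagonal form. We set
\[
n(A,\s):=\begin{cases}\tfrac12\ind A&\text{if $\s$ is symplectic and $A$ is not split,}\\
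\ind A&\text{otherwise.}\end{cases}
\]
For a field extension $L/F$ we abbreviate $(A\ox_FL,\s\ox\id)$ to $A_L$. If
$Z(A)\ox_FL$ is not a field, then $W(A_L)=0$, and the groups attached to $A_L$
below are understood to be zero.

Cohomology of spaces is taken with coefficients in $\F_2$ unless a sheaf is
indicated. If $Y$ is an open or closed subset of a space $M$, then $\Z_Y$ and
$\F_Y$ denote the constant sheaves $\Z$ and $\F_2$ on $Y$, extended by zero to $M$.

\section{Signatures and fans}

Let $(A,\s)$ be an $F$-algebra with involution. For $P\in X_F$ the group
$W(A_{F_P})$ is either torsion or infinite cyclic. In the first case $P$ is called
\emph{nil} and $\sign_P:=0$. The remaining orderings form a clopen set $\wt X_F$,
and for them $\sign_P$ is scalar extension to $F_P$ followed by one of the two
isomorphisms $W(A_{F_P})\to\Z$. The choice is made by means of a reference form,
which we fix and extend to all finite extensions of $F$. We use the following
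facts, cf.\ \cite[Thms.~7.2, 8.1]{AU-Kneb}, \cite[Thms.~2.6, 4.2, Prop.~3.3]{AU-prime}
and \cite[Prop.~4.3]{AU-stab}.

\begin{enumerate}
\item[(S1)] The total signature $\sign:W(A,\s)\to C(X_F,\Z)$ is a morphism of
$W(F)$-modules.
\item[(S2)] If $L/F$ is finite and $P'\in X_L$, then
$\sign_{P'}(h\ox L)=\sign_{P'\cap F}h$.
\item[(S3)] If $L/F$ is finite and $h\in W(A_L)$, the transfer of $h$ along
$\id\ox\Tr_{L/F}$ has signature $\sum_{P'\supseteq P}\sign_{P'}h$ at $P\in X_F$. (If
$P$ does not extend to $L$, the transfer is torsion over $F_P$, and both sides
are $0$.)
\item[(S4)] A change of reference form, or a Morita equivalence preserving the
type of the involution, multiplies all total signatures by one continuous function
$X_F\to\{\pm1\}$.
\item[(S5)] If $f\in C(X_F,\Z)$ vanishes outside $\wt X_F$, then $2^kf$ is a total
signature for some $k$.
\end{enumerate}
The least $k$ that works in (S5) for all $f$ is the \emph{stability index}
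$\st(A,\s)\leq\infty$, and $\st(F):=\st(F,\id)$.

A \emph{finite fan} is a nonempty finite set $\Phi\subseteq X_F$ that contains the
product of any three of its elements, orderings being viewed as characters
$F^\x\to\{\pm1\}$. The image of a finite fan under a restriction map $X_L\to X_F$ is
clearly a finite fan.

\begin{thm}[Becker-Br\"ocker \cite{BB}, see also \cite{Marshall}]\label{BB}
Let $Y\subseteq X_F$ be a Harrison set. A continuous function $f:Y\to\Z$ is the
restriction of the signature of a quadratic form over $F$ if and only if
$\sum_{P\in\Phi}f(P)\equiv0\bmod|\Phi|$ for every finite fan $\Phi\subseteq Y$.
Equivalently, $f$ agrees with such a signature on each finite fan in $Y$.
\end{thm}

\begin{defi}
We denote by $\Wr(A,\s)$ the image of $\sign$, and by $\Wf(A,\s)$ the group of all
$f\in C(X_F,\Z)$ that agree on each finite fan with some element of $\Wr(A,\s)$.
\end{defi}

Since singletons are fans, the elements of $\Wf(A,\s)$ vanish outside $\wt X_F$. By
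(S4) the quotient $\Wf(A,\s)/\Wr(A,\s)$ is a Morita invariant. Our aim is to find
the best bound on its exponent in terms of the index.

\section{The representation theorem}\label{sec:rep}

For a finite product $E$ of finite extensions of $F$ and $c\in E^\x$, define
\[
t_{E,c}:X_F\to\Z,\qquad P\mapsto\sum_{\phi:E\to F_P}\sgn\phi(c),
\]
where $\phi$ runs over the morphisms of $F$-algebras.

\begin{lemma}\label{transfer}
Let $m\in\Z$, and assume that $m\Wf(A_L)\subseteq\Wr(A_L)$ for each field factor $L$
of $E$. Then $m\,t_{E,c}\,f\in\Wr(A,\s)$ for every $f\in\Wf(A,\s)$.
\end{lemma}

\begin{proof}
We may assume that $E=L$. By (S2), and since fans restrict to fans, the function
$f_L:P'\mapsto f(P'\cap F)$ lies in $\Wf(A_L)$. So $mf_L=\sign h$ for some
$h\in W(A_L)$, and we apply (S3) to $\qf{c}\cdot h$.
\end{proof}

\subsection{Special case with index $\leq2$}

\begin{lemma}\label{n=1}
Assume that $n(A,\s)=1$. Up to a sign function as in \textup{(S4)}, $\Wr(A,\s)$
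consists of the signatures of quadratic forms over $F$, restricted to $\wt X_F$ and
extended by zero. Moreover, $\Wf(A,\s)=\Wr(A,\s)$.
\end{lemma}

\begin{proof}
If $A$ is split and $\s$ is symplectic, then $\wt X_F=\varnothing$. Otherwise we may
assume by (S4) that $A$ is $F$, $F(\sqrt{-a})$ or $(-a,-b)_F$, with its canonical
involution and with reference form $\qf1_\s$. Then $\wt X_F$ is $X_F$, $H(a)$ or
$H(a,b)$. Every hermitian form has a diagonalization with entries in $F$, and its
signature at $P\in\wt X_F$ is the sum of the signs of these entries. This gives the
first statement, and the second follows from Theorem~\ref{BB}.
\end{proof}

\begin{lemma}\label{ind2}
If $\ind A\leq2$, then $2\Wf(A,\s)\subseteq\Wr(A,\s)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{n=1} we may assume that $\ind A=2$ and that $\s$ is not symplectic. Let
$f\in\Wf(A,\s)$.

Suppose that $\s$ is unitary, with $Z(A)=F(\sqrt d)$. By Albert's theorem
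\cite[(2.22)]{BOI}, $A$ is Brauer equivalent to $(a,b)_F\ox_FZ(A)$ for some
$a,b\in F^\x$. Thus $A_L$ is split for both factors $L$ of
$E=F(\sqrt a)\x F(\sqrt{ad})$. On $\wt X_F=H(-d)$ exactly one of $a$, $ad$ is positive,
so $t_{E,1}f=2f$, and Lemma~\ref{transfer} applies with $m=1$.

Suppose that $\s$ is orthogonal. We may assume that $A=(a,b)_F$, with standard
generators satisfying $\s(i)=-i$ and $\s(j)=j$. Lemma~\ref{transfer} with
$E=F(\sqrt a)$ gives a form whose signature is $2f$ on $H(a)$ and $0$ on $H(-a)$. It
remains to find one with these two sets interchanged.

Let $s:=\sign\qf1_\s$, which takes values in $\{0,\pm2\}$. Since $\s(i)i=-a$ we have
$\qf1_\s\simeq\qf{-a}_\s$, so $s=0$ on $H(a)$. Let $K:=F(i)$. Composing a hermitian form
$h$ with the projection $A=K\oplus jK\to K$ gives a hermitian form over $(K,\s|_K)$.
Let $\vf_h$ be the quadratic form over $F$ with the entries of a diagonalization of
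the latter; for $h=\qf1_\s$ we can take $\qf{1,b}$. For $P\in H(-a)$ the map
$h\mapsto\sign_P\vf_h$ factors through a morphism $W(A_{F_P})\to\Z$. Hence it is zero
if $P$ is nil, i.e., if $b<_P0$. If $b>_P0$ it equals $\lambda\sign_P$ for an integer
$\lambda$ with $\lambda s(P)=2$, so that $s(P)=\pm2$ and $\lambda=s(P)/2$. In both cases
\[
\sign\vf_h=\tfrac12s\cdot\sign h\quad\text{on }H(-a).
\]
Therefore $\frac12sf$ is the signature of a quadratic form on each finite fan in
$H(-a)$, and by Theorem~\ref{BB} it equals $\sign\vf$ on $H(-a)$ for some $\vf$. The
signature of $\vf\cdot\qf1_\s$ is $\frac12s^2f=2f$ on $H(-a)$ and $0$ on $H(a)$.
\end{proof}

\subsection{The general case}

\begin{thm}\label{rep}
Let $(A,\s)$ be an $F$-algebra with involution and let $2^r$ be the largest power of
$2$ dividing $n(A,\s)$. Then
\[
2^r\,\Wf(A,\s)\subseteq\Wr(A,\s)\subseteq\Wf(A,\s).
\]
In particular, if $n(A,\s)$ is odd, a continuous function on $X_F$ is a total signature
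if and only if it is a signature on every finite fan.
\end{thm}

\begin{proof}
By (S5) it suffices to show that $n(A,\s)\Wf(A,\s)\subseteq\Wr(A,\s)$. By
Lemma~\ref{n=1} and (S4) we may assume that $A$ is a division algebra, of degree $d$
say. Choose an element of $A$ whose reduced characteristic polynomial $p$ is
separable and lies in $F[X]$. In the unitary case a general symmetric element will do,
since $\Sym(A,\s)$ is Zariski dense in the $Z(A)$-vector space $A$. This element
generates a maximal subfield, so every extension of $Z(A)$ containing a root of $p$
splits $A$.

If $d$ is odd we use Scharlau's classical argument. Let $E=F[X]/(p)$ and let $c$ be the
class of $p'$. The signs of $p'$ at the roots of $p$ in $F_P$ alternate and end with
$+1$, so $t_{E,c}=1$. We conclude by Lemmas~\ref{transfer} and~\ref{n=1}.

If $d$ is even, let $E$ be the \'etale $F$-algebra corresponding to the Galois set of
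two-element sets $\{\alpha,\beta\}$ of roots of $p$. Let $c\in E^\x$ be given by
\[
\{\alpha,\beta\}\mapsto-(\alpha-\beta)^2p'(\alpha)p'(\beta).
\]
Then $t_{E,c}(P)$ is the sum of the signs of these values over the sets that are
stable under complex conjugation over $F_P$. Each pair of conjugate nonreal roots
contributes $1$. If $p$ has $2u$ roots in $F_P$, at which $p'$ has signs
$\ve_1,\ldots,\ve_{2u}$, then $\sum\ve_i=0$, and the pairs of these roots contribute
$-\sum_{i<j}\ve_i\ve_j=u$. Hence $t_{E,c}=d/2$.

Over each field factor $L$ of $E$ the polynomial $p$ has a quadratic factor, so $A_L$
has index at most $2$ if it is simple. Lemma~\ref{transfer} now applies, with $m=1$ if
$\s$ is symplectic (Lemma~\ref{n=1}) and with $m=2$ otherwise (Lemma~\ref{ind2}). In
each case $md/2=n(A,\s)$.
\end{proof}

Transfers also give a bound that depends on the field alone. It should be compared
with the bound $\st(F)+k_0$ of \cite[Prop.~4.8]{AU-stab}, in which $k_0$ depends on
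$(A,\s)$.

\begin{prop}\label{stab}
For every $F$-algebra with involution, $\st(A,\s)\leq\st(F)+1$.
\end{prop}

\begin{proof}
Assume that $k:=\st(F)+1$ is finite. By Br\"ocker's formula \cite{Broecker}, $\st(F)$
is the supremum of $\dim_{\F_2}\Gamma_v/2\Gamma_v+\epsilon_v$ over the real valuations $v$
of $F$, where $\epsilon_v$ is $0$ if the residue field has a unique ordering and $1$
otherwise. The dimension of $\Gamma_v/2\Gamma_v$ does not change in finite extensions,
so $\st(L)\leq k$ for every finite $L/F$.

Let $P\in\wt X_F$ and choose a finite extension $L\subseteq F_P$ with $n(A_L)=1$. The map
$X_L\to X_F$ is open \cite{ELW}, and it is locally injective by Thom's lemma. Thus every
sufficiently small clopen neighbourhood $Y$ of $P$ is the bijective image of a clopen
set of non-nil orderings of $L$, and so is each clopen subset of $Y$. By
Lemma~\ref{n=1} and (S3), $2^k$ times the characteristic function of any such subset
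lies in $\Wr(A,\s)$. The result follows from the compactness of $\wt X_F$.
\end{proof}

\section{Sums of sections with small support}\label{sec:top}

This section contains the topological results needed in Section~\ref{sec:opt}. Let
$M$ be a compact semialgebraic set. Recall the basic fact of Lusternik-Schnirelmann
theory: if $M$ is covered by $p$ open sets and $e_i\in H^*(M)$ vanishes on the $i$-th
one, then $e_1\cdots e_p=0$. We prove a variant in which the number of factors does
not depend on $p$.

\subsection{A uniform cup-length estimate}

\begin{defi}
A sheaf of abelian groups on $M$ has \emph{length at most $\ell$} if it has a filtration
with $\ell$ successive quotients, each a finite direct sum of sheaves $\F_Y$ with
$Y\subseteq M$ closed and semialgebraic.
\end{defi}

Fix a finite family $(Z_i)_{i\in I}$ of closed semialgebraic subsets of $M$. Put
$O_i:=M\sm Z_i$ and $O_J:=\bigcap_{i\in J}O_i$ for $J\subseteq I$, with $O_\varnothing=M$.

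For $p\geq0$ let $[p]=\{0,\ldots,p\}$ and let $R_p$ be the ring of all functions
$[p]^I\to\Z$. These rings form a simplicial ring $R$. The functions that depend only on
the coordinates in $J$ form a simplicial subring $R^J$, and
$R^J=\bigotimes_{i\in J}R^{\{i\}}$. Here $R^\varnothing=\Z$, while the normalized chain
complex of $R^{\{i\}}$ is an isomorphism $\Z\to\Z$, placed in degrees $1$ and $0$.

For $k\geq0$ let $\cR_k$ be the simplicial subsheaf of the constant sheaf $R$ whose stalk
at $z\in M$ is
\[
\sum_{|J|\leq k,\ z\in O_J}R^J .
\]
Then $\cR_0=\Z_M$ and $\cR_k\cdot\cR_k\subseteq\cR_{2k}$. Write $R_p^{\{i\}}$ as the direct
sum of the constants and the functions vanishing at $0$. This shows that the stalks of
$\cR_k$ are direct summands of $R$ in each simplicial degree, and that
\begin{equation}\label{graded}
\cR_k/\cR_{k-1}\cong\bigoplus_{|J|=k}\Z_{O_J}\ox\bigotimes_{i\in J}(R^{\{i\}}/\Z).
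\end{equation}
In particular the normalized complex of $\cR_k$ vanishes in degrees above $k$.

For a sheaf $\cF$ on $M$, let $H^*_k(\cF)$ be the hypercohomology of the normalized
complex of $\cR_k\ox\cF$, with simplicial degree $p$ placed in cohomological degree
$-p$. We have natural maps
\[
H^*(M,\cF)=H_0^*(\cF)\to H_1^*(\cF)\to H_2^*(\cF)\to\cdots.
\]
The stalks of $\cR_k$ are free, so a short exact sequence of sheaves gives long exact
sequences for all $H_k^*$, compatible with these maps.

The next lemma is modelled on Bousfield's vanishing theorem in negative degrees for the
homology spectral sequence of a cosimplicial space \cite{Bousfield}.

\begin{lemma}\label{negative}
If $\cQ$ has length at most $\ell$, then the map
$H_k^{-1}(\cQ)\to H^{-1}_{2^\ell k}(\cQ)$ is zero.
\end{lemma}

\begin{proof}
Suppose first that $\cQ=\F_Y$ with $Y$ closed, and $\ell=1$. Triangulate $M$ so that $Y$
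and the $Z_i$ are subcomplexes, and order the vertices. Intersections of open stars of
vertices are acyclic for sheaves that are constant on the open simplices
\cite[\S8.1]{KS}. Hence $H_k^*(\F_Y)$ is the cohomology of the total complex of the
simplicial cosimplicial $\F_2$-vector space $V_k$ of \v Cech cochains
\[
(V_k)^q_p=\prod_{v_0\leq\cdots\leq v_q}
\Gamma\bigl(\mathrm{St}(v_0)\cap\cdots\cap\mathrm{St}(v_q),(\cR_k)_p\ox\F_Y\bigr).
\]
In each bidegree, $V_k\subseteq V_{2k}$ are subspaces of the ring of cochains with values
in $R_p\ox\F_Y$, and $V_k\cdot V_k\subseteq V_{2k}$. This ring is Boolean, so the inclusion
of $V_k$ in $V_{2k}$ factors as
\[
V_k\longrightarrow S^2V_k\longrightarrow V_{2k},
\]
where the first map is $u\mapsto u^2$ and the second is multiplication. The first map is
zero on $H^{-1}$ by Lemma~\ref{frob}.

In general, take an exact sequence $0\to\cQ'\to\cQ\to\cQ''\to0$ with $\cQ'$ of length at
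most $\ell-1$ and $\cQ''$ a direct sum of sheaves $\F_Y$. By the first case, the image in
$H^{-1}_{2k}(\cQ)$ of a class in $H^{-1}_k(\cQ)$ comes from $H^{-1}_{2k}(\cQ')$. We conclude
by induction on $\ell$.
\end{proof}

\begin{thm}\label{key}
Let $0\to\F_M\to\cP\to\cQ\to0$ be an exact sequence of sheaves of abelian groups, with
$\cQ$ of length at most $\ell$, and let $e\in H^*(M)$. For each $i\in I$ let
$\psi_i\in\Gamma(M,\cP)$ and $\theta_i\in H^*(M)$ be such that
\begin{enumerate}[$(1)$]
\item $e$ restricts to $0$ on $M\sm Z_i$;
\item the germs of $\psi_i$ at the points of $Z_i$ lie in $\F_M$, so that
$\psi_i|_{Z_i}\in H^0(Z_i)$;
\item $\theta_i|_{Z_i}=e\cdot\psi_i|_{Z_i}$.
\end{enumerate}
If $\sum_i\psi_i=0$, then $e^{2^\ell}\sum_i\theta_i=0$.
\end{thm}

\begin{proof}
Consider the subsheaf of $\cR_1$ with stalks $R^{\{i\}}$ on $O_i$ and $\Z$ on $Z_i$. Its
normalized complex is the inclusion $\Z_{O_i}\to\Z_M$, a resolution of $\Z_{Z_i}$. This
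gives maps
\[
\lambda_i:H^*(Z_i,\cF)\to H_1^*(\cF),
\]
natural in $\cF$, such that $\lambda_i(u|_{Z_i})$ is the image of $u$ for every
$u\in H^*(M,\cF)$. For $\cF=\F_M$ they are $H^*(M)$-linear.

Let $\kappa:=\sum_i\lambda_i(\psi_i|_{Z_i})\in H_1^0(\F_M)$. Its image in $H_1^0(\cP)$ is
the image of $\sum_i\psi_i=0$, so $\kappa$ comes from $H_1^{-1}(\cQ)$. By
Lemma~\ref{negative}, $\kappa$ maps to zero in $H^0_k(\F_M)$, where $k:=2^\ell$. By (3),
$e\kappa$ is the image of $\theta:=\sum_i\theta_i$. Hence $\theta$ lies in the kernel of
$H^*(M)\to H_k^*(\F_M)$.

As an $H^*(M)$-module, this kernel is a quotient of the hypercohomology of
$(\cR_k/\cR_0)\ox\F_M$. By \eqref{graded}, the latter complex has a filtration with $k$
successive quotients, whose hypercohomology groups are sums of shifted copies of the
groups $H^*(M,\F_{O_J})=H^*_c(O_J)$ with $J\neq\varnothing$. The ring $H^*(M)$ acts on
$H^*_c(O_J)$ through $H^*(O_J)$, so $e$ acts as zero by (1). Therefore $e^k\theta=0$.
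\end{proof}

\subsection{Sheaves of signs}\label{sec:signs}

Now let $M$ be the real locus of a smooth projective variety over $\R$. Let $U$ be the
complement in this variety of a simple normal crossing divisor, let $D_1,\ldots,D_m$ be
the real loci of the components of the divisor, and let $\iota:U(\R)\to M$ be the
inclusion. For $n\geq0$ we denote by
\[
\cP_n\subseteq\iota_*(\Z/2^{n+1})
\]
the subsheaf of rings generated by the signs of local equations of the $D_j$. A unit on
$U$ is locally on $M$ the product of a nonvanishing function and a Laurent monomial in
these equations, so its sign is a global section of $\cP_n$. We identify $\F_M$ with the
constant subsheaf $2^n\Z/2^{n+1}\Z$ of $\cP_n$.

The filtration used below is a variant of the one by which McCrory and Parusi\'nski
\cite{MP} study the weights of real varieties.

\begin{lemma}\label{length}
The sheaf $\cP_n/\F_M$ has length at most $\ell_n:=n(n+3)/2$.
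\end{lemma}

\begin{proof}
Let $z\in M$. For each $j$ with $z\in D_j$, let $\ve_j$ be the characteristic function of
the set where a local equation of $D_j$ is negative, and put $\ve_J:=\prod_{j\in J}\ve_j$.
Every germ of $\iota_*(\Z/2^{n+1})$ at $z$ is uniquely of the form $\sum_Jc_J\ve_J$. The
signs of the local equations are $1-2\ve_j$, so this germ lies in $\cP_n$ if and only if
$2^{|J|}$ divides $c_J$ for all $J$.

For $0\leq d\leq b\leq n$ define $\cP^{d,b}\subseteq\cP_n$ by the conditions that $c_J=0$
for $|J|>d$ and $2^b\mid c_J$ for $|J|=d$. Changing a local equation may replace $\ve_j$
by $1-\ve_j$, and moving to a nearby point replaces some $\ve_j$ by constants. These
operations preserve the conditions, and change the surviving coefficients with $|J|=d$
at most by sign. We thus obtain subsheaves
\[
\F_M=\cP^{0,n}\subseteq\cdots\subseteq\cP^{0,0}\subseteq\cP^{1,n}\subseteq\cdots
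\subseteq\cP^{1,1}\subseteq\cdots\subseteq\cP^{n,n}=\cP_n
\]
and surjections
\[
\cP^{d,b}\to\bigoplus_{|J|=d}\F_{\bigcap_{j\in J}D_j},\qquad
\sum c_J\ve_J\mapsto(2^{-b}c_J\bmod2)_{|J|=d}.
\]
The kernel of each surjection is the preceding term of the chain, and there are
$\ell_n+1$ terms.
\end{proof}

\section{Optimality of the representation theorem}\label{sec:opt}

Let $k$ be a formally real number field and let $r,N\geq1$. Let $C$ be one of $\Q$,
$\Q(\sqrt{-1})$, $(-1,-1)_\Q$, and assume that $N\geq4$ if $C\neq\Q$. Define
\begin{gather*}
F:=k(t_{ij}\mid1\leq i\leq2r,\ 1\leq j\leq N),\qquad q_i:=1+t_{i1}^2+\cdots+t_{iN}^2,\\
A:=(q_1,q_2)_F\ox_F\cdots\ox_F(q_{2r-1},q_{2r})_F\ox_\Q C.
\end{gather*}
Let $g_1,\ldots,g_{2r}$ be the standard generators of the quaternion factors, so that
$g_i^2=q_i$. Let $\s$ be the involution that fixes each $g_i$ and is the canonical
involution on $C$. It is orthogonal, unitary or symplectic according to the choice of
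$C$.

For $\gamma\subseteq\{1,\ldots,2r\}$ we write $g_\gamma$ for the product of the $g_i$ with
$i\in\gamma$, taken in increasing order, and similarly for other indexed families. Every
$a\in A$ is uniquely of the form $\sum_\gamma g_\gamma a_\gamma$ with $a_\gamma\in C\ox_\Q F$.

\begin{lemma}\label{division}
The algebra $A$ is a division algebra, and $n(A,\s)=2^r$.
\end{lemma}

\begin{proof}
The hypersurfaces $q_i=0$ are smooth and transversal. Hence $F$ has a valuation $v$ whose
value group $\Gamma_v$ is free on the $v(q_i)$, and whose residue field $F_v$ is the
function field of a component of their intersection. If $N\geq4$, then $F_v$ arises from
$k$ by successively taking function fields of quadratic forms of dimension at least $5$.
The Pfister form $\qf{1,1,1,1}$ therefore stays anisotropic over $F_v$, by the
Cassels-Pfister subform theorem. So in all cases $C\ox F_v$ is a division algebra, and
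$v$ extends to a valuation on $C\ox F$ with the same value group.

Give a nonzero term $g_\gamma a_\gamma$ the value $\frac12v(q_\gamma)+v(a_\gamma)$. Values add
under multiplication of terms, and different $\gamma$ give different cosets of $\Gamma_v$.
Comparing terms of least value shows that $A$ has no zero divisors.
\end{proof}

Let $E_{2\nu-1},E_{2\nu}\in M_{2^r}(\Z)$ act on the $\nu$-th factor of $(\Z^2)^{\ox r}$ by
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, respectively. The matrices
$E_\gamma$ are orthogonal, and for $\gamma\neq\varnothing$ the matrix $E_\gamma$ anticommutes
with some $E_i$. For every $P\in X_F$ the map
\begin{equation}\label{hat}
a\mapsto\hat a:=\sum_\gamma\sqrt{q_\gamma}\,E_\gamma a_\gamma
\end{equation}
identifies $A_{F_P}$ with $M_{2^r}(C\ox F_P)$, equipped with conjugate transposition. So
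there are no nil orderings, we can take $\qf1_\s$ as reference form, and
$\sign_P\qf a_\s$ is the signature of the hermitian matrix $\hat a$.

For a function $\mu:X_k\to\Z$ we define $\mu_F\in C(X_F,\Z)$ by $\mu_F(P):=\mu(P\cap k)$.

\begin{prop}\label{local}
If all values of $\mu$ are even, then $\mu_F$ agrees with a total signature on every
finite subset of $X_F$. In particular $\mu_F\in\Wf(A,\s)$.
\end{prop}

\begin{proof}
We may assume that $\mu$ is $2$ at one ordering $Q$ of $k$ and $0$ at the others. Let
$Y\subseteq X_F$ be finite, fix $i$, and put $t_{i0}:=1$. At each $P\in Y$ the standard
part of $(t_{ij}/\sqrt{q_i})_{0\leq j\leq N}$ is a unit vector in $\R^{N+1}$. Choose a
rational vector $(c_j)$ orthogonal to none of these, and let $l_i:=\sum_jc_jt_{ij}$. Then
$u_i:=l_i^2/q_i$ has a positive standard part at each $P\in Y$. Choose $p_i\in\Q[X]$ that
is close to $X^{-1/2}$ at these finitely many real numbers. At each $P\in Y$, the map
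\eqref{hat} sends $g_i':=p_i(u_i)l_iq_i^{-1}g_i$ to a multiple of $E_i$ that is close to
$\pm E_i$.

Choose $c\in k$ close to $1$ at $Q$ and close to $0$ at the other orderings of $k$, and
let
\[
a:=1-2c\prod_{\nu=1}^r\tfrac12(1+g'_{2\nu-1})\in\Sym(A,\s).
\]
At $P\in Y$ the matrix $\hat a$ is diagonal, with entries as close to $\pm1$ as we wish.
Exactly one entry is negative if $P\supseteq Q$, and none otherwise. Thus
$\sign\qf{1,-a}_\s=\mu_F$ on $Y$.
\end{proof}

\subsection{Line bundles attached to elements of $A$}\label{sec:bundles}

We view $F$ as the function field of $V:=(\mathbb P^N_k)^{2r}$. Let $\cT_i$ be the
tautological line bundle of the $i$-th factor, with its rational section
$\tau_i:=(1,t_{i1},\ldots,t_{iN})$. Put
\[
\cT_\gamma:=\bigotimes_{i\in\gamma}\cT_i,\qquad\cE:=\bigoplus_\gamma\cT_\gamma\ox_\Q C.
\]
An element $a\in A^\x$ defines the rational section $\sum_\gamma\tau_\gamma\ox a_\gamma$ of
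$\cE$.

Suppose that finitely many elements $a\in A^\x$ and $b\in F^\x$ are given. By Hironaka's
theorem there are a smooth projective $k$-variety $V'$, a birational morphism
$\pi:V'\to V$ and a dense open set $U\subseteq V'$ such that:
\begin{itemize}
\item the line spanned by each $a$ extends to a line subbundle $\cL_a$ of $\pi^*\cE$;
\item $V'\sm U$ is a simple normal crossing divisor;
\item the $t_{ij}$ and the coordinates of each $a$ and $a^{-1}$ are regular on $U$, and each
$b$ is a unit on $U$.
\end{itemize}

Fix $Q\in X_k$, i.e., an embedding $k\to\R$, and let $M:=V'(\R)$. This is a closed manifold
in which $U(\R)$ is dense. Each $z\in U(\R)$ is the \emph{centre} of some ordering
$P\supseteq Q$ of $F$, in the sense that every function regular at $z$ has its value at $z$
as its standard part at $P$, cf.\ \cite[\S7.6]{BCR}.

Over $M$ the bundles above give real vector bundles with natural Euclidean metrics, for
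which $|\tau_i|^2=q_i$. For a given $a$, let $\nu_\gamma(z)$ be the length of the
$\gamma$-component of a unit vector in the fibre of $\cL_a$ at $z$. The functions
$\nu_\gamma$ are continuous and semialgebraic on $M$ and have no common zero. On $U(\R)$ the
vector $(\nu_\gamma)_\gamma$ is a positive multiple of $(\sqrt{q_\gamma}\,|a_\gamma|)_\gamma$.

We denote the first Stiefel-Whitney classes by
\[
x_i:=w_1(\cT_i),\qquad x_\gamma:=w_1(\cT_\gamma)=\sum_{i\in\gamma}x_i,\qquad y_a:=w_1(\cL_a).
\]
Thus $H^*(V(\R))=\F_2[x_1,\ldots,x_{2r}]/(x_1^{N+1},\ldots,x_{2r}^{N+1})$. The Gysin map
$\pi_*:H^*(M)\to H^*(V(\R))$ is linear over this ring, and $\pi_*1=1$.

\begin{lemma}\label{indep}
For every polynomial $\Theta$ over $\F_2$, the element $\pi_*\Theta(x_1,\ldots,x_{2r},y_a)$
of the above truncated polynomial ring does not depend on $Q$.
\end{lemma}

\begin{proof}
The Borel-Haefliger cycle class map \cite{BH} is a ring morphism from the Chow ring modulo
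$2$ to the cohomology of the real locus. It commutes with proper push-forward and sends
$c_1$ to $w_1$. The element in question is therefore the image of the corresponding
expression in Chern classes. That expression is computed over $k$, in
$\mathrm{CH}^*(V)/2$, which is the same truncated polynomial ring.
\end{proof}

\subsection{Special case with index $2$}

In the smallest case the reduced norm replaces a form of any rank by a single element of
$A$, and Section~\ref{sec:top} is not needed.

\begin{prop}\label{small}
Let $r=N=1$ and $C=\Q$, so that $A=(1+s^2,1+t^2)$ over $F=k(s,t)$. If
$\mu_F\in\Wr(A,\s)$, then $\mu$ is constant modulo $4$. In particular
$\Wf(A,\s)\neq\Wr(A,\s)$ for $k=\Q(\sqrt2)$.
\end{prop}

\begin{proof}
Write $\mu_F=\sign\qf{a_1,\ldots,a_p}_\s$ and let $a:=a_1\cdots a_p$, $y:=y_a$. The signature
of $\qf{a_i}_\s$ is $\pm2$ where $\Nrd(a_i)>0$ and $0$ elsewhere. So $\Nrd(a)$ has sign
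$(-1)^{p+\mu(Q)/2}$ at all orderings above $Q$, and hence on $U(\R)$. There it is a positive
multiple of
\[
\nu_\varnothing^2-\nu_{\{1\}}^2-\nu_{\{2\}}^2+\nu_{\{1,2\}}^2.
\]
If the sign is $+1$, this expression is nonnegative on all of $M$, so $\cL_a$ projects
injectively to $\cT_\varnothing\oplus\cT_{\{1,2\}}$. Then
$\cL_a^*\ox(\cT_\varnothing\oplus\cT_{\{1,2\}})$ has a nowhere vanishing section, and
$y(y+x_1+x_2)=0$. If the sign is $-1$, we get $(y+x_1)(y+x_2)=0$ in the same way. Thus
$\pi_*\bigl(y(y+x_1+x_2)\bigr)$ is $0$ in the first case and $x_1x_2\neq0$ in the second. By
Lemma~\ref{indep} the sign does not depend on $Q$. The last statement follows from
Proposition~\ref{local}.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{quadratic}
For each $a\in\Sym(A,\s)\sm\{0\}$ there is a diagonal quadratic form $\vf_a$ over $F$ with
$\sign\vf_a=\sign\qf a_\s$.
\end{lemma}

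\begin{proof}
By Lemma~\ref{division}, $L:=F[a]$ is a field, so the characteristic polynomial of left
multiplication by $a$ on $A$ is a power of the minimal polynomial of $a$ over $F$. Hence, at
every ordering, the eigenvalues of $\hat a$ are the roots of this minimal polynomial, each
with multiplicity $m:=2^r/[L:F]$. We take a diagonalization of $m\x\Tr_{L/F}\qf a$.
\end{proof}

Let $a\in\Sym(A,\s)\sm\{0\}$, and choose $V'$ and $U$ as in Section~\ref{sec:bundles}, with
$a$ and the entries of $\vf_a$ among the given elements. For $z\in U(\R)$ let $\psi_a(z)$ be
the signature of the invertible hermitian matrix $\hat a(z)$. If $P$ has centre $z$, then
\begin{equation}\label{psi}
\psi_a(z)=\sign_P\qf a_\s=\sign_P\vf_a=\sign\vf_a(z).
\end{equation}
So $\psi_a$ is a sum of signs of units on $U$, and defines a global section of each of the
sheaves $\cP_n$ of Section~\ref{sec:signs}.

With $\{\gamma,\delta\}$ running over unordered pairs of distinct subsets of
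$\{1,\ldots,2r\}$, define
\[
e:=\prod_{\{\gamma,\delta\}}(x_\gamma+x_\delta)^4,\qquad
\theta_a:=\prod_{\gamma\neq\varnothing}(y_a+x_\gamma)^4
\prod_{\substack{\{\gamma,\delta\}\\ \gamma,\delta\neq\varnothing}}(x_\gamma+x_\delta)^4 .
\]
These classes have the same degree, which is less than $2^{4r+1}$. Note that $e$ does not
depend on $a$.

\begin{lemma}\label{one}
There are disjoint closed semialgebraic subsets $Z_a'$, $Z_a''$ of $M$ such that:
\begin{enumerate}[$(1)$]
\item $e$ restricts to $0$ on $M\sm(Z_a'\cup Z_a'')$;
\item $\theta_a=e$ on $Z_a'$ and $\theta_a=0$ on $Z_a''$;
\item $\psi_a=\pm2^r$ at the points of $U(\R)$ in a neighbourhood of $Z_a'$, and $\psi_a=0$
at those in a neighbourhood of $Z_a''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
\Omega_\gamma:=\{\nu_\gamma>0\},\qquad
Y_\gamma:=\Bigl\{\nu_\gamma\geq2\sum_{\delta\neq\gamma}\nu_\delta\Bigr\}\subseteq\Omega_\gamma.
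\]
The sets $Y_\gamma$ are closed and pairwise disjoint. Put $Z_a':=Y_\varnothing$ and
$Z_a'':=\bigcup_{\gamma\neq\varnothing}Y_\gamma$. On $\Omega_\gamma$ the bundle $\cL_a$ embeds in
$\cT_\gamma\ox C$, hence in a sum of four copies of $\cT_\gamma$. Therefore
\begin{equation}\label{euler}
y_a^4+x_\gamma^4=(y_a+x_\gamma)^4=0\quad\text{on }\Omega_\gamma.
\end{equation}

(1) Outside $\bigcup_\gamma Y_\gamma$ at least two of the functions $\nu_\gamma$ are nonzero. So
this set is covered by the open sets $\Omega_\gamma\cap\Omega_\delta$ with $\gamma\neq\delta$,
and $(x_\gamma+x_\delta)^4$ vanishes on $\Omega_\gamma\cap\Omega_\delta$ by \eqref{euler}. The
product $e$ vanishes on their union.

(2) This is immediate from \eqref{euler}, since $x_\varnothing=0$.

(3) Let $z\in U(\R)$ satisfy $\nu_\gamma>\sum_{\delta\neq\gamma}\nu_\delta$, a condition that
defines a neighbourhood of $Y_\gamma$. Write $\hat a(z)=\sum_\delta B_\delta$ as in
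\eqref{hat}. Each $B_\delta$ is hermitian, because $\s$ preserves $g_\delta(C\ox F)$, and is
$\sqrt{q_\delta}\,|a_\delta|$ times a unitary matrix. Hence
$B_\gamma+t\sum_{\delta\neq\gamma}B_\delta$ is invertible for $0\leq t\leq1$, and $\psi_a(z)$ is
the signature of $B_\gamma$. If $\gamma=\varnothing$, then $B_\gamma$ is a real scalar matrix, of
signature $\pm2^r$. Otherwise $E_iB_\gamma E_i=-B_\gamma$ for some $i$, and the signature is $0$.
\end{proof}

\begin{thm}\label{global}
Assume that $N\geq2^{(r+3)^2}$, and let $\mu:X_k\to\Z$. The following are equivalent:
\begin{enumerate}[$(1)$]
\item $\mu_F$ is the total signature of a hermitian form over $(A,\s)$.
\item The values of $\mu$ are divisible by $2^r$ and congruent to each other modulo
$2^{r+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (1): The function $2^{-r}\mu$ has constant parity, so by weak approximation
it is the signature of a quadratic form $\vf$ over $k$. The form $\vf\cdot\qf1_\s$ has
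signature $\mu_F$.

(1) $\Rightarrow$ (2): Since $A$ is a division algebra, we can write
$\mu_F=\sign\qf{a_1,\ldots,a_p}_\s$. Choose $V'$ and $U$ over $k$ for all the $a_i$ and all
entries of the forms $\vf_{a_i}$. Fix $Q\in X_k$ and let $Z_i:=Z'_{a_i}\cup Z''_{a_i}$. By
\eqref{psi},
\[
\psi_{a_1}+\cdots+\psi_{a_p}=\mu(Q)\quad\text{on }U(\R).
\]
For $n\leq r$ we have $(2^{\ell_n}+1)\deg e\leq2^{\ell_r+4r+2}\leq N$. In degrees at most $N$
the ring $H^*(V(\R))$ coincides with the polynomial ring $\F_2[x_1,\ldots,x_{2r}]$, in which
$e$ is nonzero. We may therefore cancel powers of $e$ in the identities below.

Suppose that $\mu(Q)=2^nm$ with $0\leq n\leq r$ and $m\in\Z$. We apply Theorem~\ref{key} to the
sheaf $\cP_n$, with $\ell=\ell_n$ by Lemma~\ref{length}. For $1\leq i\leq p$ we use the section
$\psi_{a_i}$ and the set $Z_i$. For an additional index $0$ we use the constant section
$-\mu(Q)$, the set $Z_0=M$ and the class $\theta_0=me$.

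If $n<r$, then by Lemma~\ref{one} the section $\psi_{a_i}$ of $\cP_n$ vanishes near $Z_i$, and
the hypotheses hold with $\theta_i=0$ for $i\geq1$. We obtain $me^{2^{\ell_n}+1}=0$ in
$H^*(M)$. Applying $\pi_*$ shows that $m$ is even. By induction on $n$, the integer $\mu(Q)$ is
divisible by $2^r$.

Now take $n=r$. Since $2^r\equiv-2^r\bmod2^{r+1}$, the section $\psi_{a_i}$ of $\cP_r$ equals
$1\in\F_M$ near $Z'_{a_i}$ and $0$ near $Z''_{a_i}$. By Lemma~\ref{one} the hypotheses hold with
$\theta_i=\theta_{a_i}$ for $i\geq1$. We obtain
\[
e^{2^{\ell_r}}\Bigl(me+\sum_{i=1}^p\theta_{a_i}\Bigr)=0 .
\]
Applying $\pi_*$ and cancelling gives $me=\sum_i\pi_*\theta_{a_i}$. By Lemma~\ref{indep} the
right-hand side does not depend on $Q$, so neither does the parity of $m=2^{-r}\mu(Q)$.
\end{proof}

\begin{cor}\label{optimal}
Let $r\geq1$. For each of the three types of involution there are a rational function field
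$F$ over $\Q(\sqrt2)$, an $F$-division algebra with involution $(A,\s)$ of that type with
$n(A,\s)=2^r$, and a function $f\in C(X_F,\Z)$ such that:
\begin{enumerate}[$(1)$]
\item $f$ agrees with a total signature on every finite subset of $X_F$;
\item for $m\in\Z$, the function $mf$ is a total signature if and only if $2^r$ divides $m$.
\end{enumerate}
In particular $\Wf(A,\s)/\Wr(A,\s)$ has exponent exactly $2^r$.
\end{cor}

\begin{proof}
Take $k=\Q(\sqrt2)$ and $N=2^{(r+3)^2}$. Let $f=\mu_F$, where $\mu$ takes the values $2$ and $0$
at the two orderings of $k$. Apply Proposition~\ref{local} and Theorems~\ref{global}
and~\ref{rep}.
\end{proof}

\begin{remark}
The gauges attached to the positive cones of $(A,\s)$ in \cite[\S5]{AU-gauges} show no
ramification. Indeed, at a real valuation $v$ of $F$ each $q_i$ is a square times a unit. The
rescaled $g_i$, together with $C$, then generate a $\s$-stable order whose gauge has the same
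value group as $v$, and the invariant gauge is unique by loc.\ cit. The algebra does ramify at
the nonreal valuation used in Lemma~\ref{division}. Condition (2) of Theorem~\ref{global} is
exactly what that valuation would impose if it were real, as one sees from leading terms when
the $q_i$ are replaced by positive iterated Laurent series variables over $k$, cf.\ the
algebra in \cite[Ex.~8.3]{AU-gauges}.
\end{remark}

\appendix

\section{Squaring on simplicial cosimplicial vector spaces}

Let $V$ be a simplicial cosimplicial $\F_2$-vector space. Normalizing in both directions gives
a bicomplex $(NV)^q_p$ with commuting differentials $\partial$, lowering $p$, and $\delta$,
raising $q$. By the Dold-Kan correspondence, $N$ is an equivalence of categories. Let $\Tot V$
be the direct sum total complex, with $(NV)^q_p$ in degree $q-p$. Let $S^2V$ be the symmetric
square, formed in each bidegree as a quotient of $V\ox V$. The map $V\to S^2V$, $u\mapsto u^2$,
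is linear and natural.

\begin{lemma}\label{frob}
The induced map $H^{-1}(\Tot V)\to H^{-1}(\Tot S^2V)$ is zero.
\end{lemma}

\begin{proof}
A cycle of degree $-1$ is a finite sequence $z_q\in(NV)^q_{q+1}$, $0\leq q\leq t$, such that
\[
\partial z_0=0,\qquad\partial z_q=\delta z_{q-1}\quad(1\leq q\leq t),\qquad\delta z_t=0.
\]
By naturality we may assume that $NV$ is the universal bicomplex containing such a cycle. It
has basis $z_0,\ldots,z_t,\partial z_1,\ldots,\partial z_t$. We show that
$H^{-1}(\Tot S^2V)=0$ in this case.

Let $K$ be the quotient of $V$ obtained by killing all basis elements except $z_0$. For each
$q$ the map $(NV)^q\to(NK)^q$ is a quasi-isomorphism with respect to $\partial$. So $V\to K$ is
a homotopy equivalence of simplicial vector spaces in each cosimplicial degree. The same then
holds for $S^2V\to S^2K$, since functors applied degreewise preserve simplicial homotopies
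\cite{Dold}. Passing to normalized cochains, which are natural direct summands, we see that
$(NS^2V)^q\to(NS^2K)^q$ is a quasi-isomorphism for each $q$. Both sides vanish for $q>2t$,
because $N(V\ox V)$ does. Hence $\Tot S^2V\to\Tot S^2K$ is a quasi-isomorphism.

Finally, $K$ is constant in the cosimplicial direction, so $H^{-1}(\Tot S^2K)$ is the first
homology group of the simplicial vector space $S^2K$. We have $K_0=0$ and $K_1=\F_2z_0$. Thus
$(S^2K)_1$ is spanned by $z_0^2$, and
\[
(d_0+d_1+d_2)(s_0z_0\cdot s_1z_0)=z_0\cdot0+z_0^2+0\cdot z_0=z_0^2 .
\]
So this homology group is zero.
\end{proof}

\end{document}
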